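\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\cantor}{2^\omega}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\forces}{\Vdash}
\newcommand{\define}[1]{\emph{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[The universality of arithmetic equivalence]{Finite extensions, locality, and the universality of arithmetic equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Slaman and Steel proved that arithmetic equivalence is a universal countable
Borel equivalence relation. We give a simpler proof. The reduction is built
directly by finite extensions, with a single kind of requirement. The
construction works because forcing a $\Sigma^0_{r+1}$ sentence at a point
depends only on the ball of radius $r$ around that point. It uses no mutually
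generic reals and no jump inversion.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Arithmetic equivalence}

For $u,v\in\cantor$, write $v\leq_A u$ if $v\leq_T u^{(r)}$ for some
$r\in\omega$, where $u^{(r)}$ is the $r$th Turing jump of $u$.
\define{Arithmetic equivalence}, written $\equiv_A$, is the equivalence
relation induced by this quasi-order. It is Borel, and its classes are
countable.

Let $E$ and $F$ be countable Borel equivalence relations on Polish spaces. A
\define{Borel reduction} of $E$ to $F$ is a Borel map $f$ such that
$x\mathrel{E}y\iff f(x)\mathrel{F}f(y)$, and a \define{Borel embedding} is an
injective Borel reduction. We call $F$ \define{universal} if every countable
Borel equivalence relation has a Borel reduction to $F$.

Slaman and Steel showed that $\equiv_A$ is universal. Their proof appears in
the paper of Marks, Slaman, and Steel \cite[Theorem~2.5]{MSS}, where it is used
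to answer several questions about universal equivalence relations in general.
Those applications need an embedding, and they need it above an arbitrary
oracle. We prove the theorem in this form (Theorem~\ref{thm:main}). The
situation for Turing equivalence is different: a recent preprint of Steifer
\cite{Steifer} shows that it is not universal.

\subsection{Earlier work}

The proof in \cite{MSS} starts from the universality of the shift action of
the free group $F_2$ \cite{DJK}, and from a Borel family of continuum many
mutually arithmetically generic functions. A self-referential equation then
defines $f(x)$ so that its columns converge to the bits of $f$ at the neighbors
of $x$, with a generic function supplying the initial errors. The verification
has two forcing arguments, one for a jump inversion formula and one for a
noncomputability statement. These are extended to finite joins, and the first
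is iterated to find the Turing degree of every $f(x)^{(r)}$. Marks
\cite{MarksU} has since extended the theorem to certain transfinite analogues
of $\equiv_A$. We know of no earlier proof for $\equiv_A$ by another method.

We keep two ideas of Slaman and Steel: neighbors are coded as limits, and a
bounded number of quantifiers should reach only a bounded distance. We dispense
with all the other ingredients just listed. The coding is built into the order
on finite approximations to $f$. The bound on distance then follows by copying
an approximation from one ball to another (Lemma~\ref{lemma:local}), and what
remains is one diagonalization (Lemma~\ref{lemma:diag}). We never have to
compute the degree of a jump, or to check that a dense set or the forcing
relation is definable.

The tools have familiar sources. We use the finite extension method of Kleene
and Post \cite{KP} and Feferman's forcing in arithmetic \cite{Feferman}.
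Conditions that make promises about the rest of a column go back to Spector
\cite{Spector}, and also occur in almost disjoint coding \cite{JS}.
Lemma~\ref{lemma:local} is in the spirit of Steel's retagging lemma
\cite{Steel} and Miller's rank arguments \cite{Miller}. Our sparse Borel sets
come from the coloring argument of Kechris, Solecki, and Todorcevic \cite{KST}.
The closest relative of Lemma~\ref{lemma:diag} is in Marks's proof that
polynomial time Turing equivalence is universal \cite{MarksP}. He also builds
the whole reduction from finite approximations, and defeats each of finitely
many possible oracles at its own position. There the bound on distance comes
from the resource bound on the reductions, which has no counterpart for
$\equiv_A$.

\section{The universality of arithmetic equivalence}

\subsection{Basic definitions}

Fix an oracle $z\in\cantor$; the case $z=\emptyset$ suffices for universality.
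We use formulas about a real $G$ in the following normal form. A
\define{formula of rank $0$} is $\exists\ell\,R(G\restriction\ell,\bar k)$,
where $R$ is a relation recursive in $z$. A \define{formula of rank $r+1$} is
$\exists\ell\,\neg\psi(\ell,\bar k)$, where $\psi$ has rank $r$. Thus rank $r$
means $\Sigma^0_{r+1}$ in $G\oplus z$, and there are countably many formulas.
A \define{sentence} is a formula with numbers substituted for its free number
variables.

We need three classical facts. For the first two, see \cite{Soare}.
\begin{itemize}
\item (Post's theorem.) If $v\leq_T(u\oplus z)^{(r)}$, then there is a formula
$\varphi(k)$ of rank $r$ such that $v(k)=1\iff u\models\varphi(k)$ for all $k$.
\item (The limit lemma.) If $v$ is the pointwise limit of a sequence of reals
uniformly recursive in $u$, then $v\leq_T u'$.
\item (Feldman and Moore \cite{FM}.) Every countable Borel equivalence
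relation on a Polish space is the orbit equivalence relation of a Borel action
of a countable group.
\end{itemize}

Let a group act in a Borel way on a Polish space $X$, and suppose it is
generated by a finite set $S$ with $1\in S=S^{-1}$. Let $S^r$ be the set of
products of $r$ elements of $S$. The \define{ball} of radius $r$ around $x$ is
the finite set $B_r(x)=\{wx:w\in S^r\}$. For $A\subseteq X$, put
$B_r(A)=\bigcup_{x\in A}B_r(x)$. The action need not be free.

\subsection{The proof}

We will build $f\colon X\to\cantor$ so that $f(x)^{(r)}$ computes $f(y)$
exactly when $y\in B_r(x)$. Fix a recursive map $k\mapsto(s_k,n_k)$ from
$\omega$ to $S\times\omega$ that takes every value infinitely often. Think of
the bit $f(x)(k)$ as a guess at the bit $f(s_kx)(n_k)$. The construction has
one rule: once a bit has been defined, all later guesses at it must be correct.

\begin{defn}
A \define{condition} is a Borel map $p$ from $X$ to the binary strings of some
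fixed finite length $|p|$. A position $k\geq|p|$ is \define{bound} by $p$ if
$n_k<|p|$, and is \define{free} for $p$ otherwise. A string $\sigma$
\define{obeys $p$ at $x$} if it extends $p(x)$ and
\[
\sigma(k)=p(s_kx)(n_k)\quad\text{for every $k<|\sigma|$ that is bound by $p$.}
\]
For conditions $p$ and $q$, write $q\leq p$ if $q(x)$ obeys $p$ at $x$ for
every $x\in X$.
\end{defn}

This is a partial order. For transitivity, note that if $q\leq p$, then a
position $k\geq|q|$ bound by $p$ is also bound by $q$, to the same value.
Every condition has infinitely many free positions. We can \define{pad} $p$ to
an extension of any greater length by putting $0$ in the free positions and the
required bits in the bound ones. Most importantly, the constraint on $q(x)$
mentions $p$ but no other value of $q$. So an extension of a given length can
be chosen independently at different points, provided that the result is Borel.

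\begin{defn}
Define $p\forces_x\varphi$, read \define{$p$ forces $\varphi$ at $x$}, for
sentences and their negations by recursion:
\begin{enumerate}
\item $p\forces_x\exists\ell\,R(G\restriction\ell)$ if $R$ holds of some
initial segment of $p(x)$;
\item $p\forces_x\neg\varphi$ if there is no $q\leq p$ with
$q\forces_x\varphi$;
\item $p\forces_x\exists\ell\,\neg\psi(\ell)$ if $p\forces_x\neg\psi(\ell)$ for
some $\ell$.
\end{enumerate}
Say that $p$ \define{decides} $\varphi$ at $x$ if it forces $\varphi$ or
$\neg\varphi$ at $x$.
\end{defn}

Whatever $p$ forces at $x$ is also forced there by every $q\leq p$, and no
condition forces both $\varphi$ and $\neg\varphi$ at $x$.

The \define{$r$-type} of $(p,x)$ consists of the function $w\mapsto p(wx)$ on
$S^r$, together with the set of pairs $(v,w)\in S^r\times S^r$ such that
$vx=wx$. In other words, it is the ball $B_r(x)$ labeled by $p$, up to
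isomorphism. For fixed $p$ and $r$, the $r$-types partition $X$ into finitely
many Borel sets.

\begin{lemma}\label{lemma:local}
Let $r\in\omega$.
\begin{enumerate}
\item Suppose that $(p,x)$ and $(p^*,x^*)$ have the same $(r+1)$-type, and
that $q^*\leq p^*$. Then $wx\mapsto q^*(wx^*)$, for $w\in S^r$, is a
well-defined map on $B_r(x)$, and its value at $wx$ obeys $p$ at $wx$.
\item Let $\varphi$ be a sentence of rank $r$. Whether $p\forces_x\varphi$
depends only on the $r$-type of $(p,x)$, and whether $p\forces_x\neg\varphi$
depends only on its $(r+1)$-type.
\end{enumerate}
\end{lemma}

\begin{proof}
The map in (1) is well defined because $vx=wx$ implies $vx^*=wx^*$. Which
strings obey $p$ at $wx$ is determined by the values $p(swx)$ for $s\in S$.
These equal the values $p^*(swx^*)$, since $sw\in S^{r+1}$. This proves (1).

We prove (2) by induction on $r$. The assertion about $\varphi$ is clear for
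$r=0$, and for $r>0$ it follows from the assertion about negations at rank
$r-1$. For $\neg\varphi$, suppose that $(p,x)$ and $(p^*,x^*)$ have the same
$(r+1)$-type, and that some $q^*\leq p^*$ forces $\varphi$ at $x^*$. Define
$q\leq p$ by the map in (1) on the finite set $B_r(x)$, and elsewhere by
padding $p$ to length $|q^*|$. Then $(q,x)$ and $(q^*,x^*)$ have the same
$r$-type, so $q\forces_x\varphi$. By symmetry, $p\forces_x\neg\varphi$ if and
only if $p^*\forces_{x^*}\neg\varphi$.
\end{proof}

So forcing a sentence of rank $r$ at $x$ leaves the free bits outside $B_r(x)$
at our disposal. We use them to diagonalize, with one position for each type.

\begin{lemma}\label{lemma:diag}
Let $p$ be a condition and $\varphi(k)$ a formula of rank $r$. Let
$A\subseteq X$ be a Borel set such that the balls $B_r(x)$, for $x\in A$, are
pairwise disjoint. Then there is $q\leq p$ with $|q|>|p|$ such that for each
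$x\in A$ there is $k<|q|$ satisfying one of the following:
\begin{enumerate}
\item[(a)] $q\forces_x\varphi(k)$, and $q(y)(k)=0$ for all $y\notin B_r(A)$;
\item[(b)] $q\forces_x\neg\varphi(k)$, and $q(y)(k)=1$ for all
$y\notin B_r(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Partition $A$ into nonempty Borel sets $A_1,\dots,A_N$ according to the
$(r+1)$-type of $(p,x)$. Choose points $x_i\in A_i$, and distinct positions
$k_1,\dots,k_N$ that are free for $p$. If some extension of $p$ forces
$\varphi(k_i)$ at $x_i$, let $q_i$ be one, and let $e_i=0$. Otherwise
$p\forces_{x_i}\neg\varphi(k_i)$, and we let $q_i=p$ and $e_i=1$. Pad the $q_i$
to a common length $m$ greater than $|p|,k_1,\dots,k_N$.

On $B_r(A)$, define
\[
q(wx)=q_i(wx_i)\qquad(x\in A_i,\ w\in S^r).
\]
For $y\notin B_r(A)$, let $q(y)$ be the string of length $m$ obeying $p$ at $y$
that has $e_i$ in position $k_i$ for each $i$, and $0$ in the other free
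positions. The balls are disjoint, so by Lemma~\ref{lemma:local}(1) the map $q$
is well defined and obeys $p$ everywhere. It is constant on each of the
finitely many Borel sets $wA_i$, and Borel off their union. Hence $q$ is a
condition and $q\leq p$.

Let $x\in A_i$. Then $(q,x)$ has the $r$-type of $(q_i,x_i)$, and $(p,x)$ has
the $(r+1)$-type of $(p,x_i)$. By Lemma~\ref{lemma:local}(2), if $e_i=0$ then
$q\forces_x\varphi(k_i)$, which gives (a). If $e_i=1$ then
$p\forces_x\neg\varphi(k_i)$, which gives (b).
\end{proof}

Applying this lemma countably many times produces the map we want.

\begin{thm}\label{thm:metric}
There is a Borel map $f\colon X\to\cantor$ such that for all $x,y\in X$ and
$r\in\omega$:
\begin{enumerate}
\item if $y\in B_r(x)$, then $f(y)\leq_T f(x)^{(r)}$;
\item if $y\notin B_r(x)$, then $f(y)\nleq_T(f(x)\oplus z)^{(r)}$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix a countable basis for $X$. For each basic open set $U$ and each $r$, the
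set
\[
A_{U,r}=\{x\in U: B_{2r}(x)\cap U=\{x\}\}
\]
is Borel, and the balls of radius $r$ around its points are pairwise disjoint.
Since balls are finite, every $x$ lies in $A_{U,r}$ for all sufficiently small
basic neighborhoods $U$ of $x$. If $y\notin B_r(x)$, then $x\notin B_r(y)$, so
we can also make $U$ miss $B_r(y)$. In that case $y\notin B_r(A_{U,r})$.

List the countably many pairs $(\varphi,U)$, where $\varphi(k)$ is a formula
and $U$ is a basic open set. Let $p_0$ be the condition of length $0$. If
$(\varphi,U)$ is the $t$th pair and $\varphi$ has rank $r$, obtain
$p_{t+1}\leq p_t$ by applying Lemma~\ref{lemma:diag} to $p_t$, $\varphi$, and
$A_{U,r}$. Then $f(x)=\bigcup_t p_t(x)$ defines a Borel map
$f\colon X\to\cantor$.

To prove (1), let $s\in S$ and $n\in\omega$, and take $t$ with $|p_t|>n$. Every
$k\geq|p_t|$ with $(s_k,n_k)=(s,n)$ is bound by $p_t$, so $f(x)(k)=f(sx)(n)$.
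The limit lemma gives $f(sx)\leq_T f(x)'$, and (1) follows by induction on $r$.

Next we make the usual check that forcing equals truth: if $\theta$ is a
sentence or the negation of one, then
\begin{equation}\tag{$*$}
f(x)\models\theta\iff p_t\forces_x\theta\text{ for some }t.
\end{equation}
Every sentence is decided at $x$ by some $p_t$. Indeed, if it has rank $r$, it
occurs in our list as a formula with a dummy variable $k$, paired with a set
$U$ such that $x\in A_{U,r}$. Hence exactly one of $\varphi$ and $\neg\varphi$
is forced at $x$ along the sequence, and so $(*)$ passes from $\varphi$ to
$\neg\varphi$. It is immediate for sentences of rank $0$, and it passes from
the $\neg\psi(\ell)$ to $\exists\ell\,\neg\psi(\ell)$. This proves $(*)$.

To prove (2), let $y\notin B_r(x)$ and let $\varphi(k)$ be any formula of rank
$r$. Choose $U$ with $x\in A_{U,r}$ and $y\notin B_r(A_{U,r})$. By $(*)$, the
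stage devoted to $(\varphi,U)$ provides a $k$ such that
\[
f(x)\models\varphi(k)\iff f(y)(k)=0.
\]
So no formula of rank $r$ defines $f(y)$ from $f(x)$, and (2) follows from
Post's theorem.
\end{proof}

It remains to pass to a finitely generated group, which is a standard device.

\begin{thm}[Slaman and Steel]\label{thm:main}
Arithmetic equivalence is a universal countable Borel equivalence relation.
Moreover, for every $z\in\cantor$, every countable Borel equivalence relation
has a Borel embedding into $\equiv_A$ whose range lies in the cone
$\{u:u\geq_T z\}$.
\end{thm}

\begin{proof}
Let $E$ be a countable Borel equivalence relation on a Polish space $Y$. By the
Feldman--Moore theorem, there are Borel automorphisms $\gamma_i$ of $Y$, for
$i\in\Z$, such that $[y]_E=\{\gamma_i(y):i\in\Z\}$ for all $y$. The Borel
automorphisms
\[
a(y,i)=(y,i+1),\qquad b(y,i)=(\gamma_i(y),i)
\]
of $X=Y\times\Z$ generate a group whose orbits are the sets $[y]_E\times\Z$.
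Take $f$ from Theorem~\ref{thm:metric} for this action, with
$S=\{1,a,a^{-1},b,b^{-1}\}$, and put $h(y)=f(y,0)\oplus z$. If
$y_0\mathrel{E}y_1$, then $h(y_0)\equiv_A h(y_1)$ by part (1). Otherwise
$h(y_1)\nleq_A h(y_0)$ by part (2). Finally, part (2) with $r=0$ shows that $h$
is injective.
\end{proof}

\section{Corollaries and remarks}

Theorem~\ref{thm:metric} says that the distance from $x$ to $y$ is the least
number of jumps of $f(x)$ needed to compute $f(y)$. In particular, adjacent
points are sent to reals that are each recursive in the jump of the other. So
the same map serves for a range of equivalence relations. The following
consequence can also be read from the construction in \cite{MSS}.

\begin{cor}
Let $z\in\cantor$, and let $F$ be a Borel equivalence relation on $\cantor$
such that for all $u$ and $v$,
\[
(u\leq_T v'\text{ and }v\leq_T u')\implies u\mathrel{F}v
\implies u\oplus z\equiv_A v\oplus z.
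\]
Then $F$ is a universal countable Borel equivalence relation.
\end{cor}

\begin{proof}
The second implication makes the classes of $F$ countable. Given $E$, take $X$
and $f$ as in the proof of Theorem~\ref{thm:main}. By
Theorem~\ref{thm:metric}(1) and the first implication,
$f(x)\mathrel{F}f(sx)$ for all $s\in S$, so $f$ sends each orbit into one
$F$-class. By Theorem~\ref{thm:metric}(2) and the second implication, it sends
distinct orbits to distinct classes. Hence $y\mapsto f(y,0)$ reduces $E$ to
$F$.
\end{proof}

The proof also shows what is special about $\equiv_A$. Reading a neighbor costs
a jump, so the construction gives no homomorphism to Turing equivalence. On the
other hand, a formula of infinite rank can see a whole orbit, so the
diagonalization does not apply to hyperarithmetic equivalence. Arithmetic
reductions can reach every point of an orbit, while each single one is confined
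to a finite ball.

\end{document}
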